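\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ext}{\operatorname{ext}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\title{\textbf{Ordinal Optimization and Coupling on Measurable Spaces}}
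\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For integral stochastic orders defined by a regular cone of semicontinuous functions on a compact space, Yang and Yang (2026) prove that min-closure, affine values, order-preserving couplings, and trapezoid solution graphs are equivalent. We strengthen this theorem in two ways. First, we prove it on every measurable space and for every family of test functions, bounded or not. In this generality, min-closure refers to the maximal generator, and couplings respect each test function almost surely; examples show that both changes are needed. Second, we show that affinity can be weakened to an ordinal condition: if every value function satisfies the betweenness axiom, then every value function is affine. We also classify all orders whose value functions are merely quasi-convex. Besides the min-closed orders, there are exactly two families: orders defined by one moment inequality, and certain orders that distinguish only three outcomes. The results yield exact characterizations in nested optimization, ambiguity aversion, and the comparison of experiments.
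\end{abstract}

\section{Introduction}

In information design, mechanism design, and decision theory, an agent often chooses a distribution subject to dominance by a reference distribution $\mu$. Her problem is
\[
V^\star_f(\mu)=\sup_{\nu\preceq\mu}\int f\dd\nu\,,
\]
where $\nu\preceq\mu$ means that $\int g\dd\nu\le\int g\dd\mu$ for every $g$ in a family $\C$ of test functions. The equivalence theorem of \citet[Theorem 1]{YY} identifies the orders for which this problem is simple. It states that $\C$ is closed under pointwise minimum exactly when all value functions are affine, exactly when ordered pairs can be coupled as in Strassen's theorem, and exactly when all solution graphs are convex with decomposable extreme points.

That theorem requires a compact space, and a closed cone of bounded semicontinuous test functions that can be approximated by its continuous members. This excludes mean-preserving spreads on $\R^n$, and orders defined by the probabilities of general Borel events. The theorem is also cardinal. It says that some value function is not affine when min-closure fails. But choices reveal only the ranking that a value function induces, and a nonaffine function can induce an expected utility ranking. We remove both limitations.

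\paragraph{Abstract Results.} Let $X$ be any measurable space and $\C$ any family of real-valued measurable functions. Let $\G$ be the \term{maximal generator} of the order, the cone of all functions whose expectations respect it. Theorem~\ref{thm:main} shows that six properties are equivalent:
\begin{itemize}
\item[(a)] $\G$ is closed under pointwise minimum.
\item[(b)] Every value function is affine.
\item[(c)] Every ordered pair has an order-preserving coupling.
\item[(d)] Every solution correspondence has a trapezoid graph.
\item[(e)] Every value function satisfies the betweenness axiom.
\item[(f)] A leader who chooses $\mu$, and cares only about the follower's choice $\nu$, never gains from mixing.
\end{itemize}
The coupling in (c) respects each test function almost surely. On standard Borel spaces, a weak closedness condition lets us choose it to respect all test functions at every point (Proposition~\ref{prop:pointwise}). This condition holds in the setting of Yang and Yang, so their theorem is a special case. Without it, pointwise couplings can fail to exist even for a min-closed cone of semicontinuous functions on a compact space.

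Value functions are always concave. The weak form of betweenness, with non-strict inequalities, therefore amounts to quasi-convexity. Theorem~\ref{thm:class} determines all orders for which every value function is quasi-convex. Such an order is min-closed, or is generated by one function, or belongs to an explicit family of orders that distinguish three outcomes. In particular, for an incomplete order that distinguishes at least four outcomes, quasi-convexity alone implies (a)--(f).

\paragraph{Applications.} Property (f) gives a converse to the extreme-point reduction for Stackelberg problems in \citet[Corollary 3]{YY}. Property (e) closes the gap in their Proposition 6, which separates ambiguity aversion from expected utility only under a strengthened failure of min-closure. We also extend their characterization of Blackwell-consistent orders to noncompact state spaces and Borel test functions.

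\paragraph{Related Literature.} The closest work is \citet{YY}. We use their terminology, and our derivation of the trapezoid property from couplings follows theirs. That min-closure yields couplings goes back to \citet{CFM}, \citet{Strassen}, and \citet{Meyer}; the splitting property used in our proof comes from the first of these. \citet{DM} develop a measurable theory for analytic gambling houses. \citet{Ghoussoub} and \citet{Pramenkovic} relate stable cones to weak optimal transport, and \citet{KK} give operator versions of Strassen's theorems. \citet{Ciosmak} proves a Strassen theorem without local compactness, for Radon measures and a cone with a proper growth function. Our almost-sure notion of coupling is the operator form of his. Our proof that (a) implies (c) is a version of the classical Hahn--Banach argument, in the style of \citet{MO}. We compare only measures that integrate the test functions; without integrability, martingale couplings can fail to exist in the plane \citep{CHW}.

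Maximal generators are studied by \citet{Muller}, and betweenness by \citet{Chew} and \citet{Dekel}. To our knowledge, the equivalence at this level of generality, the characterizations (e) and (f), and the classification are new. The last two contributions are new even for finite $X$.

Section~\ref{sec:prim} sets up the problem, Section~\ref{sec:results} states the results, Section~\ref{sec:app} applies them, and Section~\ref{sec:conc} concludes. Omitted proofs are in the appendix.

\section{Primitives}\label{sec:prim}

\paragraph{Notation.} Let $X$ be a nonempty measurable space. We write $\mu(f)=\int f\dd\mu$, $f\wedge g=\min\{f,g\}$, and $f^{\pm}=\max\{\pm f,0\}$. For a Markov kernel $P$, we write $P_x=P(\,\cdot\mid x)$ and $P*\mu=\int P_x\,\mu(\mathrm{d}x)$.

Fix a vector space $\F$ of real-valued measurable functions that contains the constants and is closed under $\wedge$. Fix a convex set $\D$ of probability measures under which every $f\in\F$ is integrable. We require that $\D$ contain the Dirac measures, and that it contain every probability measure bounded by a multiple of one of its members. Let $\C$ be any subset of $\F$.

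This places no restriction on $\C$. Given any family of real-valued measurable functions, one can take $\F$ to be the vector lattice generated by it and the constants, and $\D$ to be all probability measures that integrate it.

\paragraph{Integral Stochastic Orders.} For $\mu,\nu\in\D$, write $\nu\preceq\mu$ if $\nu(g)\le\mu(g)$ for all $g\in\C$. We say that $\C$ \term{generates} $\preceq$. Let
\[
\G:=\{g\in\F:\ \nu(g)\le\mu(g)\text{ whenever }\nu\preceq\mu\}\,.\tag{\textbf{Maximal Generator}}
\]
This is a convex cone that contains $\C$ and the constants, and it generates the same order. If $k\in\F\setminus\G$ and $h\in\F$, then $k+\eps h\notin\G$ for all small $\eps$, because a strict violation of the defining inequality survives the perturbation. A family of functions is \term{min-closed} if it is closed under $\wedge$.

An \term{order-preserving coupling} of $(\mu,\nu)$ is a positive linear map $T:L^1(\nu)\to L^1(\mu)$ such that $T1=1$, $\mu(Tf)=\nu(f)$ for all $f\in L^1(\nu)$, and
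\[
Tg\le g\quad\mu\text{-a.e., for each }g\in\C\,.\tag{\textbf{Coupling}}
\]
One should read $Tf(x)$ as the expectation of $f$ after a move from $x$. A \term{pointwise coupling} is a Markov kernel $P$ such that $\nu=P*\mu$, and $P_x\in\D$ and $P_x\preceq\delta_x$ for all $x$. This is the notion used by \citet{YY}. It gives an order-preserving coupling through $Tf(x)=P_x(f)$.

\paragraph{Stochastic Optimization.} For $f\in\F$ and $\mu\in\D$, let
\[
V^\star_f(\mu):=\sup_{\nu\preceq\mu}\nu(f)\,,\qquad
X^\star_f(\mu):=\{\nu\preceq\mu:\ \nu(f)=V^\star_f(\mu)\}\,.
\]
The set $X^\star_f(\mu)$ may be empty. We call $f$ an \term{objective} if $V^\star_f$ is finite on $\D$. This holds whenever $f$ lies below a member of $\G$, and in particular whenever $f$ is bounded above. Every value function is concave and monotone in $\preceq$, and $V^\star_g(\mu)=\mu(g)$ for $g\in\G$.

For convex $M\subseteq\D$, let $G^M_f:=\{(\mu,\nu):\mu\in M,\ \nu\in X^\star_f(\mu)\}$. The correspondence $X^\star_f$ has the \term{trapezoid graph} property if, for every such $M$, the set $G^M_f$ is convex and
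\[
\Ext G^M_f=\{(\mu,\nu):\ \mu\in\Ext M,\ \nu\in\Ext X^\star_f(\mu)\}\,.
\]

\paragraph{Ordinal Properties.} A function $V$ on $\D$ is \term{quasi-convex} if its value at a mixture of $\mu$ and $\mu'$ never exceeds $\max\{V(\mu),V(\mu')\}$. It satisfies \term{betweenness} if, for $\lambda\in(0,1)$, the value $V(\lambda\mu+(1-\lambda)\mu')$ lies strictly between $V(\mu)$ and $V(\mu')$ when these differ, and equals them when they agree. Both properties depend only on the induced ranking. The independence axiom implies betweenness, which implies quasi-convexity.

\paragraph{Nested Optimization.} A leader chooses $\mu$, a follower with objective $f$ chooses $\nu\in X^\star_f(\mu)$, and the leader receives $\nu(w)$. With ties broken in her favor, her payoff is
\[
U_{f,w}(\mu):=\sup\{\nu(w):\nu\in X^\star_f(\mu)\}\,,\qquad \sup\varnothing:=-\infty\,.
\]

\section{Abstract Results}\label{sec:results}

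\begin{theorem}[General Equivalence Theorem]\label{thm:main}
The following are equivalent:
\begin{itemize}
\item[(a)] $\G$ is min-closed.
\item[(b)] $V^\star_f$ is affine for every objective $f$.
\item[(c)] Every pair $\nu\preceq\mu$ has an order-preserving coupling.
\item[(d)] $X^\star_f$ has the trapezoid graph property for every objective $f$.
\item[(e)] $V^\star_f$ satisfies betweenness for every objective $f$.
\item[(f)] $U_{f,w}$ is quasi-convex for all objectives $f$ and $w$.
\end{itemize}
They hold whenever $\C$ is a min-closed convex cone that contains the constants.
\end{theorem}

We outline the argument. Without compactness, neither the Krein--Milman theorem nor the barycentric formula is available. We obtain the coupling from the Hahn--Banach theorem, and use it to split any $\nu$ dominated by a mixture into pieces dominated by the components. This gives (b), (d), (e), and (f).

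The converses all start from the objective $k=g_1\wedge g_2$, with $g_1,g_2\in\G$, for which
\begin{equation}\label{eq:sandwich}
\mu(k)\le V^\star_k(\mu)\le\min\{\mu(g_1),\mu(g_2)\}\,.
\end{equation}
The bounds coincide when $\mu$ is concentrated on $\{k=g_1\}$ or on $\{k=g_2\}$, and every measure is a mixture of two such measures. So an affine $V^\star_k$ must equal $\mu(k)$, which means that $k\in\G$.

The ordinal converse is harder. We first show that a quasi-convex $V^\star_k$ is a nondecreasing function of a single affine index. If $k\notin\G$, then \eqref{eq:sandwich} forces this function to have a kink. Capping $k$ at the kink gives a value function that is constant on part of a segment and lower on the rest, which violates betweenness. The converse for (f) rests on the classification in Section~\ref{sec:class}.

\subsection{Pointwise Couplings}

We say that $\preceq$ is \term{countably closed} if there is a countable set $H$ of measurable functions, integrable under every member of $\D$, with the following property. Whenever $\nu_n\preceq\mu_n$ for all $n$, and $\mu,\nu\in\D$ satisfy $\mu_n(h)\to\mu(h)$ and $\nu_n(h)\to\nu(h)$ for all $h\in H$, we have $\nu\preceq\mu$.

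\begin{prop}[Pointwise Couplings]\label{prop:pointwise}
Let $X$ be standard Borel, and let $\D=\{\mu:\mu(\gamma)<\infty\}$ for a measurable $\gamma:X\to[1,\infty)$. If $\preceq$ is countably closed, then (a)--(f) hold if and only if every pair $\nu\preceq\mu$ has a pointwise coupling.
\end{prop}

Every order generated by countably many measurable functions is countably closed. So is every order on a Polish space generated by continuous functions, each bounded in absolute value by a multiple of a continuous $\gamma$. For the latter, let $H$ consist of $\gamma$ and a countable convergence-determining class.

\begin{rmk}\label{rmk:yy}
\citet{YY} take $X$ compact and metrizable, and $\D=\Delta(X)$, the set of all probability measures. Their $\C$ is a convex cone of bounded upper semicontinuous functions such that (R1) $\C_0:=\C\cap C(X)$ is uniformly closed, (R2) $\C$ contains the constants, (R3) each member of $\C$ is a decreasing limit of members of $\C_0$, and (R4) $\C$ is closed under bounded decreasing limits.

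By (R3), $\C_0$ generates the order, which is therefore countably closed. By (R1), (R2), and separation, $\C_0$ is the maximal generator in $C(X)$. By (R3) and (R4), $\C_0$ is min-closed if and only if $\C$ is. Now apply Theorem~\ref{thm:main} to $\C_0$ twice, with $\F=C(X)$ and with $\F$ the bounded Borel functions. Property (c) is the same in both cases. Thus min-closure gives the conclusions for all bounded Borel objectives, while continuous objectives suffice for the converses. The converse for (d) uses only $M=\Delta(X)$. Together with Proposition~\ref{prop:pointwise}, this contains their theorem.
\end{rmk}

Theorem~\ref{thm:main} uses almost-sure couplings in (c) and the maximal generator in (a). The next two examples show that the original wording is false once (R3), or compactness, is dropped.

\begin{ex}[No pointwise coupling]\label{ex:ae}
Let $X=[0,1]\times\{0,1\}$. Let $\C$ consist of the bounded upper semicontinuous $g$ with $g(t,1)\le g(t,0)$ for Lebesgue-almost every $t$. This convex cone is min-closed and satisfies (R1), (R2), and (R4). Let $\mu$ and $\nu$ be uniform on $[0,1]\times\{0\}$ and $[0,1]\times\{1\}$, so that $\nu\preceq\mu$. If $\eta\preceq\delta_{(t,0)}$, then the test functions $(s,j)\mapsto|s-t|$ and $\ind_{\{(t,1)\}}$ force $\eta=\delta_{(t,0)}$. Hence $(\mu,\nu)$ has no pointwise coupling, although (a)--(f) hold.
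\end{ex}

\begin{ex}[A regular cone that is not maximal]
On the discrete space $X=\{0,1,2,\dots\}$, let $\C$ consist of the bounded $g$ with $\limsup_n g(n)\le\frac12(g(0)+g(1))$. It satisfies (R1)--(R4). It contains $\pm\ind_{\{n\}}$ for $n\ge2$, as well as $\pm(\ind_{\{0\}}-\ind_{\{1\}})$. So the order is equality, and (b)--(f) hold trivially. But the minimum of the last two functions is $-\ind_{\{0,1\}}$, which is not in $\C$.
\end{ex}

\subsection{Orders with Quasi-Convex Values}\label{sec:class}

It is natural to ask whether betweenness in (e) can be weakened to quasi-convexity. It cannot in general, and the next theorem lists all the exceptions.

\begin{theorem}[Classification]\label{thm:class}
$V^\star_f$ is quasi-convex for every objective $f$ if and only if at least one of the following holds:
\begin{itemize}
\item[(i)] $\G$ is min-closed.
\item[(ii)] $\preceq$ is generated by one function in $\F$.
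\item[(iii)] $\preceq$ is generated by two functions $u_1,u_2\in\F$, and the range of $(u_1,u_2)$ consists of three non-collinear points, two of which are ordered coordinatewise.
\end{itemize}
\end{theorem}

Both (ii) and (iii) contain orders that are not min-closed. An example of (ii) is the comparison of distributions on $[0,1]$ by their means. An example of (iii) is the increasing convex order on $\{-1,0,1\}$, which is generated by $x$ and $x^+$ and does not satisfy (ii).

Orders of type (ii) are complete. Under (iii), the test functions distinguish only three classes of outcomes. This gives the following.

\begin{cor}\label{cor:four}
Suppose that $\preceq$ is not complete, and that there are four points of $X$ any two of which are separated by a test function. Then (a)--(f) hold if and only if every value function is quasi-convex.
\end{cor}

\section{Economic Applications}\label{sec:app}

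\paragraph{Stackelberg Principals.} \citet[Corollary 3]{YY} show that, under min-closure, the leader can restrict attention to the extreme points of her feasible set. By (f), no other order has this property, even for leaders whose payoff is linear in $\nu$ and does not depend on $\mu$. In fact, the proof finds objectives and two outcomes $a,b$ such that the leader strictly prefers a mixture of $\delta_a$ and $\delta_b$ to both.

\paragraph{Objective Ambiguity Aversion.} Suppose that a decision maker regards a lottery $\mu$ as the ambiguity set $\{\nu:\nu\preceq\mu\}$. As in \citet{Olszewski}, she evaluates it by
\[
\alpha\sup_{\nu\preceq\mu}\nu(f)+(1-\alpha)\inf_{\nu\preceq\mu}\nu(f)=\alpha V^\star_f(\mu)-(1-\alpha)V^\star_{-f}(\mu)\,,\qquad \alpha\in[0,1]\,.
\]
\citet[Proposition 6(ii)]{YY} find such a preference that is not expected utility when $X\subseteq\R^n$ and $\C$ is ``strongly non-min-closed.'' That condition asks for two affinely unrelated continuous dual solutions at a measure whose density is bounded away from zero. It can be dropped.

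\begin{cor}\label{cor:amb}
In the setting of Remark~\ref{rmk:yy}, these preferences are expected utility preferences for all continuous $f$ and all $\alpha$ if and only if $\C$ is min-closed. If $\C$ is not min-closed, then for each $\alpha\in\{0,1\}$ some continuous $f$ violates betweenness.
\end{cor}

\begin{proof}
The ``if'' part is Proposition 6(i) of \citet{YY}. If $\C$ is not min-closed, Theorem~\ref{thm:main} gives a continuous $f$ such that $V^\star_f$ violates betweenness. So does $-V^\star_f$. Use $f$ for $\alpha=1$ and $-f$ for $\alpha=0$.
\end{proof}

\paragraph{Comparisons of Experiments.} Say that $\preceq$ has an \term{information description} if there is a set $\mathcal P$ of Markov kernels such that $\mu\preceq\nu$ exactly when $\nu=P*\mu$ for some $P\in\mathcal P$.

\begin{cor}\label{cor:blackwell}
Let $X$ be standard Borel, $\D=\Delta(X)$, and $\preceq$ countably closed. Then $\preceq$ has an information description if and only if $\G$ is closed under pointwise maximum.
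\end{cor}

\begin{proof}
Every kernel in an information description satisfies $\delta_x\preceq P_x$ for all $x$. Conversely, every such kernel satisfies $\mu\preceq P*\mu$ for all $\mu$. So an information description exists exactly when all pairs in the reversed order have pointwise couplings. Apply Proposition~\ref{prop:pointwise} to $-\C$.
\end{proof}

With $X=\Delta(\Omega)$, this extends Theorem 2 of \citet{YY} to every Polish state space $\Omega$, with no regularity imposed on $\mathcal P$. It allows test functions such as $x\mapsto x(E)$ for a Borel event $E$, which need not be semicontinuous.

\section{Conclusion}\label{sec:conc}

The equivalence of min-closure, affine values, couplings, and trapezoid graphs needs no topology, and min-closure can be detected from rankings alone. If only quasi-convexity is assumed, exactly two further families of orders appear. Regularity enters only when couplings must respect the order at every point. For that we give a sufficient condition, which we do not claim is necessary, and an example showing that some condition is needed.

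\appendix
\section{Omitted Proofs}

The lemmas do not use Theorem~\ref{thm:main}. We prove Theorem~\ref{thm:class} first, because one implication of Theorem~\ref{thm:main} relies on its proof.

\subsection{Technical Lemmas}

It is classical that betweenness makes level sets flat \citep{Dekel}. The first lemma, for which we claim no novelty, says that concavity also makes them parallel.

\begin{lemma}\label{lem:ridge}
Let $O\subseteq\R^n$ be open and convex, and let $V:O\to\R$ be concave, quasi-convex, and not constant. Then $V(y)=\psi(p\cdot y)$ for a vector $p\ne0$ and a nondecreasing concave $\psi$. The vector $p$ is unique up to a positive factor.
\end{lemma}

\begin{proof}
The set $O':=\{V<\sup V\}$ is nonempty, open, and convex. Fix $x\in O'$ and a supergradient $p$ of $V$ at $x$, so that $p\neq0$. We claim that
\begin{equation}\label{eq:sign}
V(y)-V(x)\ \text{ has the same sign as }\ p\cdot(y-x)\quad\text{for all }y\in O\,.
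\end{equation}
If $p\cdot(y-x)<0$, this follows from the supergradient inequality. Suppose that $p\cdot(y-x)>0$ and $V(y)\le V(x)$. The convex set $\{V\le V(x)\}$ then contains $y$ and all $z\in O$ with $p\cdot(z-x)\le0$. Hence it contains a neighborhood of $x$. So $x$ maximizes the concave function $V$, contradicting $x\in O'$. The case $p\cdot(y-x)=0$ follows by continuity.

By \eqref{eq:sign}, the direction $e(x):=p/|p|$ does not depend on the choice of $p$, and the level set of $x$ is $O\cap(x+p^\perp)$. Thus $p$ is a supergradient at every point of this level set. It follows that the superdifferential at $z\in O'$, and hence each directional derivative $V'(z;d)$, depends on $z$ only through $V(z)$.

Choose $d$ with $V(x+d)>V(x)$, so that $p\cdot d>0$. For $z$ near $x$ we have $z\in O'$ and $V'(z;d)\ge V(z+d)-V(z)>0$. Take $\eps>0$ small. For all $y$ near $x$ in the level set of $x$, the function $\phi_y(r):=V(y+rd)$ is concave and strictly increasing on $(-\eps,\eps)$. The convex functions $\phi_y^{-1}$ and $\phi_x^{-1}$ vanish at $V(x)$, and have the same right derivative wherever both are defined. So they agree there, and $\phi_y=\phi_x$.

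The points $y+rd$ fill a neighborhood of $x$, on which $V(z)$ is therefore an increasing function of $p\cdot z$. By \eqref{eq:sign}, $e$ is constant on that neighborhood. Since $O'$ is connected, $e$ is constant. So \eqref{eq:sign} holds with one vector $p$ for all $x\in O'$. As $V=\sup V$ outside $O'$, this gives the representation. Uniqueness also follows from \eqref{eq:sign}.
\end{proof}

\begin{lemma}\label{lem:kink}
Let $g_1,g_2\in\G$. Suppose that $k:=g_1\wedge g_2\notin\G$ and that $V^\star_k$ is quasi-convex. Let $\{A_1,A_2\}$ be a measurable partition of $X$ with $k=g_i$ on $A_i$, and let $\D_i:=\{\mu\in\D:\mu(A_i)=1\}$. After possibly exchanging the indices, there are an affine map $L:\D\to\R$ and a function $\psi$ on the interval $I:=L(\D)$ with the following properties.
\begin{itemize}
\item[(i)] $V^\star_k=\psi\circ L$, and $L\nu\le L\mu$ whenever $\nu\preceq\mu$.
\item[(ii)] $\psi$ is continuous, concave, nondecreasing, and piecewise affine, with one or two kinks in the interior of $I$. The lowest kink is $0$, and $\psi(t)=c+t$ for $t\le0$, where $c:=\psi(0)$. If $\tau\ge0$ is the highest kink, then $L\le0$ on $\D_1$ and $L\ge\tau$ on $\D_2$. In particular, $k\le c$ on $A_1$ and $k\ge c$ on $A_2$.
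\item[(iii)] $V^\star_{k\wedge c}(\mu)=c$ whenever $L\mu=0$, and $V^\star_{k\wedge c}$ violates betweenness.
\end{itemize}
\end{lemma}

\begin{proof}
Write $V=V^\star_k$. By \eqref{eq:sandwich}, $V(\mu)=\mu(k)$ on $\D_1\cup\D_2$. By conditioning, $\D$ is the convex hull of $\D_1\cup\D_2$. Since $k\notin\G$, we have $V(\mu)>\mu(k)$ for some $\mu$. So $V$ is not affine on some segment $[\rho_1,\rho_2]$ with $\rho_i\in\D_i$. Concavity and quasi-convexity then force $V(\rho_1)\ne V(\rho_2)$. Choose the indices so that $V(\rho_1)<V(\rho_2)$.

\emph{Step 1: The index.} Let $Q$ be the convex hull of a finite subset of $\D_1\cup\D_2$ that contains $\rho_1$ and $\rho_2$. The bounds in \eqref{eq:sandwich} are continuous on this polytope. Hence $V|_Q$ is bounded, and is continuous at every point of $Q\cap(\D_1\cup\D_2)$, which includes all vertices. In particular, $V$ is not constant on the relative interior $\ri Q$. By Lemma~\ref{lem:ridge}, $V=\psi_Q\circ L_Q$ on $\ri Q$, where $L_Q$ is affine and $\psi_Q$ is concave and nondecreasing. Extend $\psi_Q$ continuously to $L_Q(Q)$, and let $\overline V:=\psi_Q\circ L_Q$ on $Q$.

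Concavity gives $V\le\overline V$. Suppose that $V(\mu)<\overline V(\mu)$ for some $\mu\in Q$. By concavity, $V$ is at most $V(\mu)$ at some vertex. By continuity at that vertex, there is $\mu'\in\ri Q$ with $V(\mu')<\overline V(\mu)$. On the segment $(\mu,\mu']\subseteq\ri Q$, quasi-convexity gives
\[
\overline V=V\le\max\{V(\mu),V(\mu')\}<\overline V(\mu)\,.
\]
This contradicts the continuity of $\overline V$. So $V=\overline V$ on $Q$.

Normalize $L_Q\rho_1=0$ and $L_Q\rho_2=1$. By uniqueness in Lemma~\ref{lem:ridge}, $L_{Q'}$ extends $L_Q$ whenever $Q\subseteq Q'$. Every finite subset of $\D$ lies in some $Q$. We thus obtain an affine $L$ on $\D$, and a continuous, concave, nondecreasing $\psi$ on $I$, with $V=\psi\circ L$.

The function $\psi$ is strictly increasing on $\{\psi<\psi(1)\}$, which is a neighborhood of $0$ in $I$. If $\nu\preceq\mu$, then $V((1-\lambda)\rho_1+\lambda\nu)\le V((1-\lambda)\rho_1+\lambda\mu)$. For small $\lambda>0$ this gives $L\nu\le L\mu$, proving (i).

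\emph{Step 2: The kinks.} Let $I_i:=L(\D_i)$, $t_1:=\sup I_1$, and $t_2:=\inf I_2$. The function $\psi$ is affine on each interval $I_i$ but not on $[0,1]$, while $0\in I_1$ and $1\in I_2$. Hence $0\le t_1\le t_2\le1$. Also, $I$ is the convex hull of $I_1\cup I_2$.

Let $\widetilde\psi\le\psi$ be obtained by replacing $\psi$ with its chord on $[t_1,t_2]$. It is concave and nondecreasing, and equals $\psi$ on $I_1\cup I_2$. Given $\nu\preceq\mu$, write $\nu=\lambda\nu_1+(1-\lambda)\nu_2$ with $\nu_i\in\D_i$. Then
\[
\nu(k)=\lambda\widetilde\psi(L\nu_1)+(1-\lambda)\widetilde\psi(L\nu_2)\le\widetilde\psi(L\nu)\le\widetilde\psi(L\mu)\,.
\]
Taking the supremum over $\nu$ gives $\psi=\widetilde\psi$. So $\psi$ is piecewise affine, has a kink, and has no kinks other than $t_1$ and $t_2$. An increasing affine change of $L$ now gives (ii).

\emph{Step 3: Capping.} Let $\theta\in[0,1)$ be the right slope of $\psi$ at $0$. Let $L\mu=0$ and $\nu\preceq\mu$, and decompose $\nu$ as above. Put $m:=-\lambda L\nu_1=c-\nu(k\wedge c)\ge0$. Since $L\nu\le0$, we have $0\le(1-\lambda)L\nu_2\le m$. Therefore
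\[
\nu(k)\le c-m+\theta m\,.
\]
As $V(\mu)=c$, the number $m$ can be made arbitrarily small. So $V^\star_{k\wedge c}(\mu)=c$.

Finally, choose $\rho^-\in\D_1$ and $\rho^+\in\D_2$ with $L\rho^-<0<L\rho^+$. Then $V^\star_{k\wedge c}(\rho^-)\le V(\rho^-)<c=V^\star_{k\wedge c}(\rho^+)$. A proper mixture of the two has index $0$ and hence value $c$. This violates betweenness.
\end{proof}

The next two lemmas assume that
\begin{equation}\label{eq:Q}
V^\star_{g_1\wedge g_2}\text{ is quasi-convex for all }g_1,g_2\in\G\,.\tag{Q}
\end{equation}
Call $u\in\G$ a \term{pivot} if it takes both signs and
\[
\inf_{\nu\preceq\mu}\nu(|u|)=0\quad\text{whenever }\mu(u)=0\,.
\]
Applying the definition to a suitable mixture of two Dirac measures shows that a pivot satisfies $\inf_X|u|=0$ and $u\wedge0\notin\G$.

\begin{lemma}\label{lem:pivot}
Assume \eqref{eq:Q}. Let $g,h\in\G$ and $k:=(g\wedge0)+h\notin\G$. Suppose that $g(a)<0<g(b)$ and $h(a)<h(b)$ for some $a,b\in X$. Then there are a pivot $v$ and a constant $K$ with $v^+\le Kg^+$ and $v^-\le Kg^-$. If $\inf_X|g|=0$, then moreover $k$ is a linear combination of $1$, $v^+$, and $v^-$.
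\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:kink} with $g_1=g+h$, $g_2=h$, and $A_1=\{g\le0\}$. The indices are not exchanged, since $a\in A_1$, $b\in A_2$, and $k(a)<k(b)$. Let $v(x):=L\delta_x$, so that $k=\psi(v)$. Let $\ell$ be the affine function that agrees with $\psi$ to the right of $\tau$, and let $\theta<1$ be the right slope of $\psi$ at $0$. We claim that
\begin{equation}\label{eq:tangent}
c+v\le g_1\qquad\text{and}\qquad\ell(v)\le g_2\qquad\text{on }X\,.
\end{equation}
Choose $\rho\in\D_2$ with $L\rho>\tau$. Fix $x$, and let $\mu=(1-\lambda)\rho+\lambda\delta_x$. For small $\lambda\geq0$ we have $\ell(L\mu)=V^\star_k(\mu)\le\mu(g_2)$, with equality at $\lambda=0$. Both sides are affine in $\lambda$, so $\ell(v(x))\le g_2(x)$. The first inequality follows in the same way from some $\rho\in\D_1$ with $L\rho<0$.

If $\ell$ were constant, \eqref{eq:tangent} would give $h(b)=\ell(v(b))=\ell(v(a))\le h(a)$, which is false. So $\psi$ is strictly increasing. Then $v=\psi^{-1}(k)$ is a maximum of finitely many affine functions of $k$, and belongs to $\F$.

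For $\mu\in\D_1$ we have $c+\mu(v)=\mu(k)=c+L\mu$. For $\mu\in\D_2$ we have $\ell(\mu(v))=\mu(k)=\ell(L\mu)$. Hence $L\mu=\mu(v)$ on $\D$, so $v\in\G$ and $v$ takes both signs. Let $\mu(v)=0$. Since $k\wedge c=c-v^-$, Lemma~\ref{lem:kink}(iii) gives $\nu_n\preceq\mu$ with $\nu_n(v^-)\to0$. Also $\nu_n(v^+)\le\nu_n(v^-)$, because $v\in\G$. Thus $v$ is a pivot.

By concavity, $\ell(0)\ge c$ and the slope of $\ell$ is at most $\theta$. So \eqref{eq:tangent} gives
\begin{align*}
g&=g_1-k\ge c+v-\psi(v)\ge(1-\theta)v\ge(1-\theta)\tau&&\text{on }A_2\,,\\
-g&=g_2-k\ge\ell(v)-c-v\ge\ell(0)-c+(1-\theta)|v|&&\text{on }A_1\,.
\end{align*}
This proves the bounds, with $K=1/(1-\theta)$. If $\psi$ has two kinks, then $\tau>0$ and $\ell(0)>c$, so $\inf_X|g|>0$. If it has one, then $k=c+\theta v^+-v^-$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Assume \eqref{eq:Q}, and let $u$ be a pivot. Then every $h\in\G$ has the form $h=c+su+ru^-$ with $c\in\R$ and $r,s\ge0$.
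\end{lemma}

\begin{proof}
Fix $a,b$ with $u(a)<0<u(b)$. Choose $N\ge0$ so that $h':=h+Nu$ satisfies $h'(a)<h'(b)$. Then choose $\eps>0$ so that $(u\wedge0)+\eps h'\notin\G$. By Lemma~\ref{lem:pivot}, there is a pivot $v$ with $v^\pm\le Ku^\pm$ such that
\begin{equation}\label{eq:span}
h\in\operatorname{span}\{1,u^+,u^-,v^+,v^-\}\,.
\end{equation}
In particular, $|h-c|\le K'|u|$ for some constants $c$ and $K'$.

This last conclusion holds for every pivot and every member of $\G$. Applying it to the pivot $v$ and the function $u$ gives $|u-c'|\le K''|v|\le KK''|u|$. Since $\inf_X|u|=0$, we have $c'=0$. So $u$ and $v$ have the same sign everywhere, and each of $|u|$ and $|v|$ is bounded by a multiple of the other.

If $\mu(u)=0$, take $\nu_n\preceq\mu$ with $\nu_n(|u|)\to0$. Then $\mu(v)\ge\nu_n(v)\to0$. Apply this to the mixture of $\delta_x$ and $\delta_y$ under which $u$ has mean zero, where $u(x)<0<u(y)$. We obtain
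\[
\frac{v(y)}{u(y)}\ge\frac{v(x)}{u(x)}\,.
\]
Exchanging the roles of $u$ and $v$ gives the reverse inequality. Hence $v$ is a positive multiple of $u$. By \eqref{eq:span}, $h=c+su+ru^-$ for real $c,s,r$.

To determine the signs, we may assume $c=0$. Let $\mu_0$ be the mixture of $\delta_a$ and $\delta_b$ with $\mu_0(u)=0$, and take $\nu_n\preceq\mu_0$ with $\nu_n(|u|)\to0$. Then $r\mu_0(u^-)=\mu_0(h)\ge\nu_n(h)\to0$, so $r\ge0$. Suppose that $s<0$. For small $\eps>0$, the function $k:=(u+\eps h)\wedge\eps h$ is negative at $a$ and at $b$. By \eqref{eq:sandwich}, $V^\star_k$ is negative at $\delta_a$ and $\delta_b$. But $V^\star_k(\mu_0)\ge\lim_n\nu_n(k)=0$, contradicting \eqref{eq:Q}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}

\noindent\textbf{Necessity.} We use only \eqref{eq:Q}. Suppose that $k=g_1\wedge g_2\notin\G$ for some $g_1,g_2\in\G$. Apply Lemma~\ref{lem:kink}, and let $g:=g_1-c\in\G$. We have $g_1=k\le c$ on $A_1$ and $g_1\ge k\ge c$ on $A_2$, so $g\wedge0=(k\wedge c)-c$. Its value function violates betweenness, so $g\wedge0\notin\G$. In particular, $g$ takes both signs. Lemma~\ref{lem:pivot}, with $h=\eps g$ for small $\eps>0$, gives a pivot $u$.

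A pivot takes at least three values, since it takes both signs and $\inf_X|u|=0$. By Lemma~\ref{lem:rigid}, every member of $\G$ is a convex function of $u$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\delta_x\preceq\mu\quad\text{whenever }u(x)=\mu(u)\,.
\end{equation}

Suppose first that $u$ has a value $z\ne0$ lying strictly between two of its other values. By \eqref{eq:jensen}, $u-z$ is also a pivot. For $h\in\G$, Lemma~\ref{lem:rigid} applied to both pivots gives an identity
\[
c+st+rt^-=c'+s'(t-z)+r'(t-z)^-
\]
for all $t$ in the closure of $u(X)$. That closure contains $0$, $z$, a point below both, and a point above both. Both sides are affine between consecutive points of these four, so the identity holds on the whole interval that they span. The right side has no kink at $0$, so $r=0$. Thus $u$ alone generates the order, and (ii) holds.

Otherwise $u$ takes exactly three values, $u_-<0<u_+$. The set $B:=\{\beta\ge0:u^-+\beta u\in\G\}$ is closed. If it is empty, then (ii) holds by Lemma~\ref{lem:rigid}. If not, let $\beta:=\min B$. By the same lemma, every member of $\G$ is a constant plus a nonnegative combination of $u_1:=u$ and $u_2:=u^-+\beta u$. The three values of $(u_1,u_2)$ are not collinear, and two of them satisfy $(0,0)\le(u_+,\beta u_+)$. So (iii) holds.

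\medskip
\noindent\textbf{Sufficiency.} Under (i), value functions are affine by the implication $(a)\Rightarrow(b)$ of Theorem~\ref{thm:main}, whose proof below does not use the present theorem. Under (ii), with generator $u$, every $V^\star_f(\mu)$ is a nondecreasing function of $\mu(u)$, and hence is quasi-convex.

Assume (iii), and let $\Theta\subseteq\R^2$ be the triangle spanned by the three values. Fix an objective $f$. Its supremum on each fiber of $(u_1,u_2)$ is finite, being at most $V^\star_f(\delta_x)$ for any $x$ in that fiber. Let $\omega(s,y)=\omega_0+\omega_1s+\omega_2y$ be the affine function that equals these suprema at the vertices. The pair $(\nu(u_1),\nu(u_2))$ determines the mass that $\nu$ gives to each fiber. Therefore $V^\star_f(\mu)=W(\mu(u_1),\mu(u_2))$, where
\[
W(p):=\max\{\omega(q):\ q\in\Theta,\ q\le p\}\,,\qquad p\in\Theta\,.
\]
If $\omega_1,\omega_2\ge0$, then $W=\omega$ is affine. Otherwise, by symmetry, assume $\omega_2<0$.

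Let $\chi(s):=\min\{y:(s,y)\in\Theta\}$, a convex function on an interval $[s_0,s_1]$. Let $\bar s$ be its smallest minimizer. On $[s_0,\bar s]$ the function $\chi$ is strictly decreasing. It is also affine there, since a kink would give three pairwise unordered vertices. Put $\varphi(s):=\omega(s,\chi(s))$ and $\sigma(y):=\min\{s:\chi(s)\le y\}\le\bar s$. Then
\[
W(p)=\max\{\varphi(s):\ \sigma(p_2)\le s\le p_1\}\,.
\]
Since $\varphi$ is concave, and affine on $[s_0,\bar s]$, it has a maximizer $s^*$ with $s^*=s_0$ or $s^*\ge\bar s$. In the first case $W(p)=\varphi(\sigma(p_2))$. In the second, $W(p)=\varphi(s^*\wedge p_1)$. Either is a nondecreasing function of one coordinate, so $V^\star_f$ is quasi-convex. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent$(a)\Rightarrow(c)$: Let $\mathcal H$ be a min-closed convex cone that contains the constants and satisfies $\C\subseteq\mathcal H\subseteq\G$. The choice $\mathcal H=\G$ proves this implication, and the choice $\mathcal H=\C$ proves the last sentence of the theorem. Fix $\nu\preceq\mu$.

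Let $S$ be the vector space of functions $\Phi(x,y)=\sum_i\ind_{A_i}(x)f_i(y)$, where $\{A_i\}$ is a finite measurable partition of $X$ into nonempty sets and each $f_i$ is $\nu$-integrable. Define
\[
p(\Phi):=\int\sup_x\Phi(x,y)\,\nu(\mathrm dy)=\nu\big(\max_if_i\big)\,.
\]
This functional is sublinear. Let $S_{\mathcal H}$ be the convex cone of those $\Gamma=\sum_i\ind_{A_i}\otimes g_i$ with all $g_i\in\mathcal H$, and let $m(\Gamma):=\int\Gamma(x,x)\,\mu(\mathrm dx)$. Min-closure gives
\[
-p(-\Gamma)=\nu\big(\min_ig_i\big)\le\mu\big(\min_ig_i\big)\le m(\Gamma)\,.
\]
Since $p(\Phi-\Gamma)\ge p(-\Gamma)-p(-\Phi)$, the functional
\[
q(\Phi):=\inf_{\Gamma\in S_{\mathcal H}}\big\{p(\Phi-\Gamma)+m(\Gamma)\big\}
\]
satisfies $-p(-\Phi)\le q(\Phi)\le p(\Phi)$. It is thus finite, and it is sublinear. By the Hahn--Banach theorem, there is a linear $\Lambda\le q$. Then $\Lambda\le p$ on $S$ and $\Lambda\le m$ on $S_{\mathcal H}$.

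The first inequality gives $\Lambda(1\otimes f)=\nu(f)$ and
\begin{equation}\label{eq:bound}
-\nu(f^-)\le\Lambda(\ind_A\otimes f)\le\nu(f^+)\,.
\end{equation}
The second, applied to $\pm\ind_A\otimes1$, gives $\Lambda(\ind_A\otimes1)=\mu(A)$. By \eqref{eq:bound}, $\Lambda(\ind_A\otimes f)$ is monotone in $f$. So for bounded $f$ we have $|\Lambda(\ind_A\otimes f)|\le\|f\|_\infty\,\mu(A)$. The set function $A\mapsto\Lambda(\ind_A\otimes f)$ is therefore countably additive, and has a density $Tf$:
\begin{equation}\label{eq:density}
\Lambda(\ind_A\otimes f)=\int_ATf\dd\mu\,.
\end{equation}
The map $T$ is linear and positive, with $T1=1$ and $\mu(Tf)=\nu(f)$. Hence $\mu(|Tf|)\le\nu(|f|)$, and $T$ extends to $L^1(\nu)$ with the same properties. By \eqref{eq:bound}, the identity \eqref{eq:density} extends as well. For $g\in\C$, taking $\Gamma=\ind_A\otimes g$ gives $\int_ATg\dd\mu\le\int_Ag\dd\mu$ for every $A$. So $Tg\le g$ $\mu$-a.e.

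\medskip
\noindent$(c)\Rightarrow(b),(d),(e),(f)$: Let $\nu\preceq\mu=\lambda\mu_1+(1-\lambda)\mu_2$, with $\mu_i\in\D$ and $\lambda\in(0,1)$. Let $T$ be an order-preserving coupling, and set $\nu_i(A):=\mu_i(T\ind_A)$. Since $\mu_i$ is bounded by a multiple of $\mu$, the set function $\nu_i$ is well defined and bounded by a multiple of $\nu$. So it is a probability measure in $\D$, and $\nu_i(f)=\mu_i(Tf)$ for all $f\in L^1(\nu)$. Thus
\begin{equation}\label{eq:split}
\nu=\lambda\nu_1+(1-\lambda)\nu_2\,,\qquad\nu_1\preceq\mu_1\,,\qquad\nu_2\preceq\mu_2\,.
\end{equation}
It follows that $V^\star_f$ is convex, and hence affine. This proves (b) and (e). If $\nu\in X^\star_f(\mu)$, then affinity forces $\nu_i\in X^\star_f(\mu_i)$ in \eqref{eq:split}. So $\nu(w)\le\max_iU_{f,w}(\mu_i)$, which proves (f).

Affinity also makes $G^M_f$ convex. Let $(\mu,\nu)$ be an extreme point of it. Clearly $\nu\in\Ext X^\star_f(\mu)$. If $\mu$ were a proper mixture of distinct $\mu_1,\mu_2\in M$, then \eqref{eq:split} would express $(\mu,\nu)$ as a proper mixture of distinct points of $G^M_f$. So $\mu\in\Ext M$. Conversely, let $\mu\in\Ext M$ and $\nu\in\Ext X^\star_f(\mu)$. In any decomposition of $(\mu,\nu)$ within $G^M_f$, the first coordinates must equal $\mu$, and then the second must equal $\nu$. This proves (d).

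\medskip
\noindent$(b)\Rightarrow(a)$ and $(d)\Rightarrow(a)$: Let $k=g_1\wedge g_2$ with $g_1,g_2\in\G$. Under either hypothesis, $G^{\D}_k$ is convex. By \eqref{eq:sandwich}, it contains $(\mu,\mu)$ whenever $\mu$ is concentrated on $\{g_1\le g_2\}$ or on its complement. So it contains $(\mu,\mu)$ for every $\mu\in\D$. This says that $k\in\G$.

\medskip
\noindent$(e)\Rightarrow(a)$: Betweenness implies quasi-convexity. If $g_1\wedge g_2\notin\G$ for some $g_1,g_2\in\G$, then Lemma~\ref{lem:kink}(iii) contradicts (e).

\medskip
\noindent$(f)\Rightarrow(a)$: Since $U_{0,w}=V^\star_w$, condition \eqref{eq:Q} holds. Suppose that $\G$ is not min-closed. The necessity part of the proof of Theorem~\ref{thm:class} gives $u\in\G$ satisfying \eqref{eq:jensen}, and points with $u(a)<u(x)<u(b)$. Take $f=u$ and $w=-|u-u(x)|$. Every $\nu\in X^\star_u(\mu)$ has $\nu(u)=\mu(u)$, so
\[
U_{u,w}(\mu)\le-|\mu(u)-u(x)|\,.
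\]
Thus $U_{u,w}$ is negative at $\delta_a$ and at $\delta_b$. Let $\mu_0$ be their mixture with $\mu_0(u)=u(x)$. By \eqref{eq:jensen}, $\delta_x\in X^\star_u(\mu_0)$, so $U_{u,w}(\mu_0)=0$. This contradicts (f). \qed

\subsection{Proof of Proposition~\ref{prop:pointwise}}

Pointwise couplings give (c). Conversely, let $T$ be an order-preserving coupling of a pair $\nu\preceq\mu$.

We first represent $T$ by a kernel. Give the standard Borel space $X$ a compact metrizable topology with the same Borel sets. Choose versions of $T\phi$ for $\phi$ in a countable dense $\mathbb Q$-subspace of $C(X)$ that contains $1$. Outside a $\mu$-null set, $\phi\mapsto T\phi(x)$ is $\mathbb Q$-linear and positive, and sends $1$ to $1$. It is then integration against a probability measure $P_x$. Set $P_x=\delta_x$ on the null set. We have $P*\mu=\nu$, and by density $Tf(x)=P_x(f)$ $\mu$-a.e.\ for each $f\in L^1(\nu)$. Since $\int P_x(\gamma)\,\mu(\mathrm dx)=\nu(\gamma)<\infty$, we have $P_x\in\D$ for $\mu$-almost every $x$.

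Take a refining sequence of finite partitions that generates the $\sigma$-algebra. For $\mu$-almost every $x$, all cells containing $x$ have positive measure. Let $\mu^x_n$ be $\mu$ conditioned on the $n$th such cell, and let $\nu^x_n:=P*\mu^x_n$. As in \eqref{eq:split}, both measures lie in $\D$ and $\nu^x_n\preceq\mu^x_n$.

Let $H$ be as in the definition of countable closedness. By the martingale convergence theorem, outside a single null set,
\[
\mu^x_n(h)\to h(x)\qquad\text{and}\qquad\nu^x_n(h)\to P_x(h)\qquad\text{for all }h\in H\,.
\]
Hence $P_x\preceq\delta_x$ on a Borel set of full $\mu$-measure. Redefining $P_x:=\delta_x$ elsewhere gives a pointwise coupling. \qed

\end{document}
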